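\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corl}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title{Optimal regions for the $L^p$-spectrum of the Laplacian on forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the $L^p$-spectrum of the Laplacian on $k$-forms over a manifold of
exponential volume growth. We replace the parabola of Taylor and of Charalambous
and Lu by a smaller convex region, and the Ricci lower bound by a heat kernel
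bound at a single time. We then obtain a second region, a sublevel set of a
Martin function, which detects the gaps of the $L^2$-spectrum. Both regions are
attained on functions; in particular we compute the $L^p$-spectrum of every
conformally compact manifold with connected boundary. Finally we show that the
heat kernel bound cannot be dropped, disproving a conjecture of Charalambous and
Lu in every degree that their theorem left open.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete, connected, noncompact Riemannian manifold of dimension
$n$, and let $\Delta=d\delta+\delta d=\nabla^*\nabla+\W_k$ be the Laplacian on
complex-valued $k$-forms. When the Weitzenb\"ock tensor $\W_k$ is bounded below,
the heat semigroup acts on $L^p$ for $1\le p\le\infty$, and $\Delta$ has an
$L^p$-spectrum $\sigma(p,k)$. The subject of this article is the way in which
volume growth confines this set. We write $v(x)=\vol B_x(1)$, and we let $\gamma$
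be the infimum of the numbers $\gamma'\ge0$ for which there is a constant $C$ with
\[
\vol B_x(R)\le C\,v(x)\,e^{\gamma'R}\qquad\text{for all }x\in M,\ R\ge1 .
\]
Throughout we use the notation
\[
\theta=\left|\tfrac1p-\tfrac12\right|,\qquad
\Pi(c,\nu)=\{c+z^2\mid z\in\C,\ |\im z|\le\nu\}.
\]

If the Ricci curvature is also bounded below and $\gamma=0$, then $\sigma(p,k)$
does not depend on $p$. This is due to Sturm \cite{Stu} for functions, following
Hempel and Voigt \cite{HV}, and to Charalambous \cite{Ch} for forms; see
\cite{BK} for a recent discrete version. On hyperbolic space, in contrast,
$\sigma(p,0)=\Pi(\gamma^2/4,\gamma\theta)$ \cite{DST}. Extending a theorem of
Taylor \cite{Ta} for bounded geometry, Charalambous and Lu
\cite[Theorem 1.1]{CL} proved that
\begin{equation}\label{CL}
\sigma(p,k)\subset\Pi(\lambda_1,\gamma\theta),\qquad\lambda_1=\inf\sigma(2,k),
\end{equation}
whenever the Ricci curvature and $\W_k$ are bounded below. To our knowledge this
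is the best general enclosure available. It does not always identify the
spectrum. On conformally compact manifolds, Charalambous and Rowlett \cite{CR}
found a region inside $\sigma(p,0)$, and it is strictly smaller than the one in
\eqref{CL} when $p\ne2$ and the curvature at infinity varies.

Our first goal is to shrink the region in \eqref{CL}. In place of the Ricci bound
we assume that $\gamma<\infty$ and that the heat kernel $h$ on functions
satisfies, for \emph{one} time $T>0$ and some $a>\gamma$,
\begin{equation}\tag{H}\label{H}
h(T,x,y)\le C\,v(y)^{-1}e^{-a\,d(x,y)}\qquad\text{for all }x,y\in M .
\end{equation}
This holds if the Ricci curvature is bounded below, and also if the metric is
only bi-Lipschitz to such a metric (Lemma \ref{lemH}).

\begin{thm}\label{thm1}
Suppose that $M$ satisfies \eqref{H} and that $\W_k\ge-K$ outside a compact set,
where $K\in\R$. Let $c$ be a real number with $c\le\inf\sigma_{\rm ess}(2,k)$.
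For $1\le p\le\infty$ put
\[
\mathcal R_p=\bigcup_{0\le\kappa\le\gamma}
\Pi\Big(\max\Big\{c,\ \frac{\kappa^2}4-K\Big\},\ \kappa\theta\Big).
\]
Then $\sigma(p,k)\setminus\mathcal R_p=\sigma(2,k)\setminus\mathcal R_p$.
\end{thm}

The region $\mathcal R_p$ is closed and convex. If $\W_k\ge-K$ everywhere and
$c=\lambda_1$, then
$\sigma(2,k)\subset\mathcal R_p\subset\Pi(\lambda_1,\gamma\theta)$, so the theorem
contains \eqref{CL}. If moreover $\lambda_1<\gamma^2/4-K$ and $\gamma\theta>0$,
then $\mathcal R_p$ misses the whole boundary of $\Pi(\lambda_1,\gamma\theta)$. On
functions we have $K=0$ and $\lambda_1\le\gamma^2/4$ \cite{Br}, so for $p\ne2$ the
improvement is strict except in the extremal case $\lambda_1=\gamma^2/4$. For
example, Theorem \ref{thm1} gives
\[
\sigma(1,0)\subset\{x+iy\mid x\ge0,\ y^2\le\gamma^2x\},
\]
whereas \eqref{CL} gives $y^2\le\gamma^2(x+\gamma^2/4-\lambda_1)$.

The new region is exactly what is needed to close the gap in \cite{CR}.

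\begin{corl}\label{corCC}
Let $M^{N+1}$ be conformally compact, with metric $\bar g/\varrho^2$, and let
$\alpha_0,\alpha_1$ be the minimum and maximum of $|d\varrho|_{\bar g}$ on the
boundary. Then $\sigma(1,0)=\{x+iy\mid y^2\le N^2\alpha_1^2\,x\}$. If the boundary
is connected, then for all $1\le p\le\infty$
\[
\sigma(p,0)=\sigma(2,0)\cup\bigcup_{N\alpha_0\le\kappa\le N\alpha_1}
\Pi(\kappa^2/4,\kappa\theta).
\]
\end{corl}

Consequently Theorem \ref{thm1} is optimal for $k=0$, in every dimension $n\ge2$,
for every $p$ and for all $0<c\le\gamma^2/4$.

Our second goal is to use the gaps of the $L^2$-spectrum, which no convex region
can detect. For a closed set $E\subset[0,\infty)$, let $\M_E$ be the least
harmonic majorant of $\re\sqrt{-\lambda}$ on $\C\setminus E$, with
$\M_E\equiv+\infty$ if there is none. We call $\M_E$ the Martin function of $E$
(see Appendix \ref{appM}).

\begin{thm}\label{thm2}
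Suppose that $M$ satisfies \eqref{H} and that $\W_k$ is bounded below. Let $E$ be
the set of accumulation points of $\sigma(2,k)$. Then for $1\le p\le\infty$
\begin{equation}\label{martin}
\sigma(p,k)\subset\sigma(2,k)\cup
\{\lambda\in\C\setminus E\mid\M_E(\lambda)\le\gamma\theta\}.
\end{equation}
\end{thm}

For $E=[c,\infty)$ the right side is $\sigma(2,k)\cup\Pi(c,\gamma\theta)$. A
single gap in $E$ makes $\M_E$ strictly larger at every point, and a sufficiently
wide gap survives in $L^p$ (Corollary \ref{corgap}). In Section \ref{S6} we show
that equality holds in \eqref{martin} for $k=0$ on manifolds whose essential
spectrum is any prescribed periodic band spectrum in $(0,\infty)$. We do not claim
that Theorems \ref{thm1} and \ref{thm2} are optimal for all values of the data
when $0<k<n$.

Finally, we ask what remains without \eqref{H}. On functions, $\sigma(p,0)$ always
lies in the sector
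\[
S_p=\{0\}\cup\{\lambda\mid|\arg\lambda|\le\arcsin2\theta\}
\]
of Liskevich and Perelmuter \cite{LP}, and an example of Weber, discussed in
\cite[Section 1]{CL}, fills this sector. For $p=1$ it is a half-plane.
Charalambous and Lu \cite[Conjecture 1]{CL} conjectured that $\gamma<\infty$ and a
lower bound on $\W_k$ force $\sigma(p,k)$ into a sector of half-angle less than
$\pi/2$, with its vertex on the real axis. For $k=1$ and $k=n-1$ a lower bound on
$\W_k$ is a Ricci lower bound, so \eqref{CL} applies. In every other degree the
conjecture fails at $p=1$.

\begin{thm}\label{thm3}
Let $n\ge2$ and $0\le k\le n$, with $k\ne1,n-1$. There is a complete noncompact
manifold $M^n$ with $\gamma=0$ and $\W_k$ bounded below such that
$\sigma(p,k)\supset S_p$ for all $1\le p\le\infty$. In particular $\sigma(1,k)$
contains the closed right half-plane.
\end{thm}

The proofs in \cite{Ta,CL} rest on the wave kernel, and pass to $L^p$ from $L^2$.
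We pass to $L^p$ from a weighted $L^q$ space, where $q\in[p,2]$ is chosen according
to the spectral parameter. This choice is the source of the gain in Theorem
\ref{thm1}. The tools themselves have a long history. Exponential weights go back
to Combes and Thomas \cite{CT} and Davies \cite{Da}, and were applied to the
$L^p$-spectrum in \cite{HV,Stu,KV}. Testing against $|u|^{q-2}u$ is the method of
\cite{LP}. Building a weight out of the given form, as we do in Section \ref{S3},
is the idea of Rubio de Francia's extrapolation \cite{RdF}. The subharmonicity
argument in Section \ref{S5} is of Bernstein--Walsh type \cite{Ra}. For
Schr\"odinger operators on a half-line, Eichinger and Luki\'c \cite{EL} showed that
the Martin function bounds the growth rate of solutions from below.

\section{Weighted resolvent estimates}\label{S2}

Inner products are linear in the first variable, and $C$ denotes a constant that
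may change from line to line. In this section and the next we consider
$H=\Delta+V$, where $V\ge0$ is a smooth compactly supported function, and we
assume that
\begin{equation}\label{stand}
\W_k+V\ge-K\ \text{ on }M,\qquad H\ge c\ \text{ on }L^2 .
\end{equation}
We put $m(\kappa)=\max\{c,\kappa^2/4-K\}$.

Since $M$ is complete, the form domain of $H$ is
$\mathcal Q=\{u\in L^2\mid du,\delta u\in L^2\}$, and the smooth compactly
supported forms are dense in it. As $\W_k$ is bounded below, the Bochner formula
extends to $\mathcal Q$. Thus $\nabla u\in L^2$ for $u\in\mathcal Q$, and the form
of $H$ is
\[
Q(u,w)=\int_M\langle\nabla u,\nabla w\rangle+\langle(\W_k+V)u,w\rangle .
\]
Write $Q(u)=Q(u,u)$. By \eqref{stand} and Kato's inequality
$|\nabla|\psi||\le|\nabla\psi|$, every nonzero $\psi\in\mathcal Q$ satisfies
\begin{equation}\label{low}
Q(\psi)\ge m(\kappa)\|\psi\|_2^2,\qquad\text{where }
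\kappa=2\,\|\nabla|\psi|\|_2/\|\psi\|_2 .
\end{equation}

\begin{prop}\label{weighted}
Let $1<q\le2$, $r=\frac1q-\frac12$, $\beta\ge0$ and $s\in\R$. Let $\lambda$ be
outside the $L^2$-spectrum of $H$, and suppose that
\[
\eta:=\inf_{\kappa\ge0}\big[m(\kappa)-(1+s^2)(\beta+r\kappa)^2\big]
-\re\big((1+is)\lambda\big)>0 .
\]
Then for every bounded real $\beta$-Lipschitz function $\rho$ and every smooth
$f\in L^2$,
\[
\|e^\rho(H-\lambda)^{-1}f\|_q\le\frac{|1+is|}{\eta}\,\|e^\rho f\|_q .
\]
\end{prop}

\begin{proof}
We may assume $f\neq0$. The form $u=(H-\lambda)^{-1}f$ is smooth and lies in
$\mathcal Q$. For $\eps>0$ set
\[
U=e^\rho|u|,\quad U_\eps=\max\{U,\eps\},\quad
\chi=\rho+\big(\tfrac q2-1\big)\log U_\eps,\quad\psi=e^\chi u .
\]
The function $\chi$ is locally Lipschitz and bounded above, and
$|u||\nabla\chi|\le2\beta|u|+|\nabla u|$. Hence $e^{\zeta\chi}u\in\mathcal Q$
whenever $\re\zeta\ge0$.

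On $\{U>\eps\}$ we have $|\psi|=U^{q/2}$, and so $\chi=\rho-2r\log|\psi|$. Almost
everywhere on the complement, $\nabla\chi=\nabla\rho$. Therefore
$|\psi||\nabla\chi|\le\beta|\psi|+2r|\nabla|\psi||$, and with $\kappa$ as in
\eqref{low},
\begin{equation}\label{nu}
\nu:=\|d\chi\otimes\psi\|_2\le(\beta+r\kappa)\|\psi\|_2 .
\end{equation}
Let $J=\im\int_M\langle\nabla\psi,d\chi\otimes\psi\rangle$. The product rule gives
\begin{align*}
Q(u,e^{2\chi}u)=Q(e^{-\chi}\psi,e^{\chi}\psi)&=Q(\psi)-\nu^2+2iJ,\\
Q(e^{-is\chi}\psi)&=Q(\psi)+s^2\nu^2-2sJ .
\end{align*}
Combining the two identities,
\[
\re\big[(1+is)\,Q(u,e^{2\chi}u)\big]=Q(e^{-is\chi}\psi)-(1+s^2)\nu^2 .
\]
The forms $e^{-is\chi}\psi$ and $\psi$ have the same pointwise norm, so
\eqref{low} applies to the first with the same $\kappa$. Moreover
$Q(u,e^{2\chi}u)-\lambda\|\psi\|_2^2=\int_M\langle f,e^{2\chi}u\rangle$. Using
\eqref{nu} we obtain
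\[
\eta\,\|\psi\|_2^2\le|1+is|\int_Me^\rho|f|\;U_\eps^{q-2}U .
\]
The conjugate exponent $q^*$ is at least $2$, and $(q-1)q^*=q$. Hence
$(U_\eps^{q-2}U)^{q^*}\le U_\eps^{q-2}U^2=|\psi|^2$, and H\"older's inequality yields
\[
\eta\Big(\int_MU_\eps^{q-2}U^2\Big)^{1/q}\le|1+is|\,\|e^\rho f\|_q .
\]
As $\eps\to0$ the integrand on the left increases to $U^q$.
\end{proof}

\section{A criterion for the $L^p$-resolvent set}\label{S3}

We first recall the operators on $L^p$. By \eqref{stand} and the domination of
semigroups \cite{HSU,Gu},
\begin{equation}\label{dom}
|e^{-tH}\omega|(x)\le e^{Kt}\int_Mh(t,x,y)|\omega(y)|\,dy,
\qquad\int_Mh(t,x,y)\,dy\le1 .
\end{equation}
Thus $e^{-tH}$ extends to a strongly continuous semigroup on $L^p$ for
$1\le p<\infty$, of norm at most $e^{Kt}$. We denote its generator by $-H_p$. Then
$H_p=\Delta_p+V$, and smooth compactly supported forms lie in its domain. The
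operator $\Delta_\infty$ is the dual of $\Delta_1$. By definition $\sigma(p,k)$ is
the spectrum of $\Delta_p$, and by duality $\sigma(p,k)=\sigma(p^*,k)$. It
therefore suffices to prove all our results for $1\le p\le2$.

\begin{lem}\label{lemH}
If the metric of $M$ is bi-Lipschitz to a complete metric with Ricci curvature
bounded below, then \eqref{H} holds.
\end{lem}

\begin{proof}
Volume comparison gives $\gamma<\infty$. By \cite[Theorem 6.1]{SC},
\[
h(1,x,y)\le C\,v(x)^{-1/2}v(y)^{-1/2}e^{-d(x,y)^2/C}.
\]
Since $v(y)\le\vol B_x(d(x,y)+1)\le Cv(x)e^{(\gamma+1)d(x,y)}$, we get \eqref{H}
with $T=1$ and any $a$.
\end{proof}

The next proposition is the only place where the proofs of Theorems \ref{thm1} and
\ref{thm2} use \eqref{H} and the volume growth.

\begin{prop}\label{transfer}
Assume \eqref{H}. Let $1\le p\le q\le2$, $\gamma<\gamma'\le a$ and
$\lambda\notin\sigma(H_2)$, and write $R=(H_2-\lambda)^{-1}$. Suppose that there is
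a constant $C$ such that
\begin{equation}\label{hyp}
\|e^\rho Rf\|_q\le C\|e^\rho f\|_q
\end{equation}
for all smooth $f\in L^2$ and all bounded $\gamma'(\frac1p-\frac1q)$-Lipschitz
functions $\rho$. Then $\lambda\notin\sigma(H_p)$.
\end{prop}

\begin{proof}
Let $\omega\ne0$ be smooth and compactly supported, and define
\[
\Phi(x)=\int_Me^{-\gamma'd(x,y)}\,v(y)^{-1}|\omega(y)|^p\,dy .
\]
This function is positive and bounded, and $\log\Phi$ is $\gamma'$-Lipschitz.
Because $\gamma'>\gamma$,
\[
\int_Me^{-\gamma'd(x,y)}dx\le\sum_{j\ge0}e^{-\gamma'j}\vol B_y(j+1)\le Cv(y),
\]
so that $\int_M\Phi\le C\|\omega\|_p^p$. The form $f=e^{-TH}\omega$ is smooth and
lies in $L^2$. By \eqref{dom}, Jensen's inequality and \eqref{H}, it satisfies
$|f|^p\le C\Phi$.

We apply \eqref{hyp} with $\rho=-(\frac1p-\frac1q)\log(\Phi+\eps)$ and let
$\eps\to0$. By monotone convergence,
\[
\int_M|Rf|^q\,\Phi^{1-q/p}\le C\int_M|f|^q\,\Phi^{1-q/p}\le C\int_M\Phi .
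\]
H\"older's inequality now gives
\[
\int_M|Rf|^p\le\Big(\int_M|Rf|^q\,\Phi^{1-q/p}\Big)^{p/q}
\Big(\int_M\Phi\Big)^{1-p/q}\le C\|\omega\|_p^p .
\]
By the spectral theorem,
\[
R=\int_0^Te^{\lambda t}e^{-tH}\,dt+e^{\lambda T}Re^{-TH}.
\]
The first term is bounded on $L^p$ by \eqref{dom}, and we have just estimated the
second. Hence there is a bounded operator $R_p$ on $L^p$ which agrees with $R$ on
$L^p\cap L^2$.

Let $\alpha>K$ and $G=(H_p+\alpha)^{-1}$. As the Laplace transform of the
semigroup, $G$ agrees with $(H_2+\alpha)^{-1}$ on $L^p\cap L^2$. The resolvent
identities
\[
R_p-G=(\lambda+\alpha)GR_p=(\lambda+\alpha)R_pG
\]
therefore hold on $L^p\cap L^2$, and by density on $L^p$. The first shows that
$R_p$ maps into $\Dom(H_p)$ and that $(H_p-\lambda)R_p=1$. The second shows that
$R_p(H_p-\lambda)G=G$. So $R_p$ is the inverse of $H_p-\lambda$.
\end{proof}

\section{The convex region}\label{S4}

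We first treat the operator $H$, and then remove the potential. The elementary
facts about $\mathcal R_p$ that we need are collected in Lemma \ref{lemR}, where
the function $F$ is defined.

\begin{prop}\label{propH}
Assume \eqref{H} and \eqref{stand}. Then $\sigma(H_p)\subset\mathcal R_p$ for
$1\le p\le2$.
\end{prop}

\begin{proof}
By \eqref{stand}, $\sigma(H_2)\subset[m(0),\infty)\subset\mathcal R_p$, so we may
assume that $p<2$. Let $\lambda\notin\mathcal R_p$. By Lemma \ref{lemR}(a) and the
continuity of $F$, there are $s\ne0$ and $\gamma'\in(\gamma,a]$ such that
\[
\re\big((1+is)\lambda\big)<F(\gamma',1+s^2).
\]
Let $r$ be the number given by Lemma \ref{lemR}(b) for $\tau=1+s^2$, and define
$q$ by $\frac1q=\frac12+r$. Then $p\le q\le2$ and $q>1$. With
$\beta=\gamma'(\theta-r)=\gamma'(\frac1p-\frac1q)$, the constant $\eta$ in
Proposition \ref{weighted} is positive. Hence \eqref{hyp} holds, and
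$\lambda\notin\sigma(H_p)$ by Proposition \ref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $1\le p<2$. Fix $c'<c$, and let $\mathcal R'$ be the region $\mathcal R_p$ with
$c'$ in place of $c$. By Lemma \ref{lemR}(a), each point outside $\mathcal R_p$ is
outside $\mathcal R'$ when $c'$ is close to $c$. So it suffices to show that the two
spectra agree on $\Omega=\C\setminus\mathcal R'$, which is open and connected.

We claim that some $V$ satisfies \eqref{stand} with $c'$ in place of $c$. Fix
$o\in M$, and take smooth compactly supported $V_j\ge0$ with $V_j=j$ on $B_o(j)$.
For large $j$ we have $\W_k+V_j\ge-K$. If $\Delta+V_j\ge c'$ failed for infinitely
many $j$, we would have $\psi_j$ with $\|\psi_j\|_2=1$ and
\[
\|d\psi_j\|_2^2+\|\delta\psi_j\|_2^2+\int_MV_j|\psi_j|^2<c' .
\]
Then $\psi_j\to0$ in $L^2_{\rm loc}$, hence weakly in $L^2$. For $c'<c''<c$, the
spectral projection of $\Delta$ onto $(-\infty,c'']$ has finite rank. It follows
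that $\liminf(\|d\psi_j\|_2^2+\|\delta\psi_j\|_2^2)\ge c''$, a contradiction. This
proves the claim.

For this $V$, both $H_p-\lambda$ and $H_2-\lambda$ are invertible for
$\lambda\in\Omega$, by Proposition \ref{propH} and the first line of its proof. We
write
\[
\Delta_p-\lambda=\big(1-V(H_p-\lambda)^{-1}\big)(H_p-\lambda).
\]
Interior elliptic estimates, which for first derivatives are valid also when
$p=1$, show that $(H_p-\lambda)^{-1}$ maps $L^p$ continuously into
$W^{1,p}_{\rm loc}$. So $V(H_p-\lambda)^{-1}$ is compact by Rellich's theorem, and
its norm tends to zero as $\lambda\to-\infty$. By the analytic Fredholm theorem
\cite{Ste}, $(\Delta_p-\lambda)^{-1}$ is meromorphic on $\Omega$, and
$\sigma(p,k)\cap\Omega$ is its set of poles. The same is true for the exponent $2$.

A point is a pole of the resolvent if and only if it is a pole of
$\int_M\langle(\Delta_p-\lambda)^{-1}\omega,\omega'\rangle$ for some smooth
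compactly supported $\omega,\omega'$. For $\lambda\ll0$ these functions are the
same for $p$ and for $2$, since they are Laplace transforms of the same semigroup.
They therefore agree on $\Omega$, and so do the poles.
\end{proof}

\section{Gaps in the $L^2$-spectrum}\label{S5}

In this section $V=0$ and $\W_k$ is bounded below. We begin with a Combes--Thomas
estimate whose rate is the Martin function.

\begin{prop}\label{CTprop}
Let $S=\sigma(2,k)$, $\lambda\notin S$ and $0<\beta<\M_S(\lambda)$. There is a
constant $C$ such that for all measurable sets $A,B\subset M$,
\[
\|1_A(\Delta-\lambda)^{-1}1_B\|_{L^2\to L^2}\le Ce^{-\beta\,d(A,B)} .
\]
\end{prop}

\begin{proof}
For $\ell\ge1$ and $z\in\C\setminus S$, let $\Theta_\ell(z)$ be the supremum of
$\|1_A(\Delta-z)^{-1}1_B\|$ over all $A,B$ with $d(A,B)\ge\ell$. Then
$\Theta_\ell$ is continuous and $\Theta_\ell(z)\le1/\operatorname{dist}(z,S)$. It is
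a supremum of moduli of holomorphic functions, so $\log\Theta_\ell$ is subharmonic
(or identically $-\infty$).

Suppose that $0<\nu<\re\sqrt{-z}$, so that $z\notin\Pi(0,\nu)$. By \eqref{half},
Proposition \ref{weighted} applies at $z$ with $c=0$, $q=2$ and Lipschitz constant
$\nu$. By density it holds for all $f\in L^2$. Taking
$\rho=\nu\min\{d(\cdot,B),\ell\}$, we get
$\Theta_\ell(z)\le C(z,\nu)e^{-\nu\ell}$. Consequently
\[
\limsup_{\ell\to\infty}\ \ell^{-1}\log\Theta_\ell(z)\le-\re\sqrt{-z}
\qquad\text{for all }z\in\C\setminus S;
\]
where the right side vanishes, this follows from the trivial bound above.

Let $D_j$ and $w_j$ be as in Appendix \ref{appM} for the set $S$, and let $\mu_j$ be
the harmonic measure of $D_j$ at $\lambda$. The functions
$\ell^{-1}\log\Theta_\ell$ are uniformly bounded above on $\partial D_j$. By
subharmonicity and Fatou's lemma,
\[
\limsup_{\ell\to\infty}\ \ell^{-1}\log\Theta_\ell(\lambda)
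\le-\int_{\partial D_j}\re\sqrt{-z}\;d\mu_j(z)=-w_j(\lambda).
\]
Since $w_j(\lambda)\to\M_S(\lambda)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $1\le p<2$, $\lambda\notin S=\sigma(2,k)$ and $\M_E(\lambda)>\gamma\theta$. By
Lemma \ref{lemM}(b), $\M_S(\lambda)=\M_E(\lambda)$. Choose $\gamma'\in(\gamma,a]$
and $\beta'$ with $\beta:=\gamma'\theta<\beta'<\M_S(\lambda)$.

Let $\rho$ be bounded and $\beta$-Lipschitz, and put
$X_i=\{i\beta\le\rho<(i+1)\beta\}$ for $i\in\mathbb Z$. Then
$d(X_i,X_j)\ge|i-j|-1$, and Proposition \ref{CTprop} gives
\[
\|1_{X_i}e^\rho(\Delta-\lambda)^{-1}e^{-\rho}1_{X_j}\|_{L^2\to L^2}
\le Ce^{-(\beta'-\beta)|i-j|},
\]
with $C$ independent of $\rho$. Young's inequality on $\ell^2(\mathbb Z)$ yields
\eqref{hyp} with $q=2$. By Proposition \ref{transfer}, $\lambda\notin\sigma(p,k)$.
\end{proof}

Combining the theorem with Lemma \ref{lemM}(c), we see that wide gaps persist.

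\begin{corl}\label{corgap}
Under the assumptions of Theorem \ref{thm2}, suppose that $\sigma(2,k)$ does not
meet $(b_1^2,b_2^2)$, where $b_1\ge0$ and $b_2-b_1>2\gamma\theta$. Then
$\sigma(p,k)$ does not meet the parabola $\{\zeta^2\mid\re\zeta=(b_1+b_2)/2\}$.
\end{corl}

\section{The $L^p$-spectrum of conformally compact manifolds and cusps}\label{S6}

We now show that both regions are attained. The manifolds in this section have
bounded curvature, so they satisfy \eqref{H}.

\begin{proof}[Proof of Corollary \ref{corCC}]
We use three known facts. By Mazzeo \cite{Ma},
$\sigma_{\rm ess}(2,0)=[N^2\alpha_0^2/4,\infty)$. By \cite[Corollary 1.2]{CR},
$\gamma=N\alpha_1$. By \cite[Theorem 1.2]{CR}, $\sigma(p,0)$ contains
$\Pi(\kappa^2/4,\kappa\theta)$ for every value $\kappa$ that
$N|d\varrho|_{\bar g}$ takes on the boundary.

With $K=0$ and $c=N^2\alpha_0^2/4$, the region of Theorem \ref{thm1} is
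\[
\mathcal R_p=\bigcup_{N\alpha_0\le\kappa\le N\alpha_1}\Pi(\kappa^2/4,\kappa\theta).
\]
If the boundary is connected, all these values of $\kappa$ are taken. Hence
$\mathcal R_p\subset\sigma(p,0)$, and Theorem \ref{thm1} gives
$\sigma(p,0)=\mathcal R_p\cup\sigma(2,0)$. For $p=1$ the sets
$\Pi(\kappa^2/4,\kappa/2)=\{y^2\le\kappa^2x\}$ increase with $\kappa$ and contain
$[0,\infty)$. So only the value $N\alpha_1$ is needed, and it is always taken.
\end{proof}

Any $0<\alpha_0\le\alpha_1$ occur on the ball, as we see by multiplying $\varrho$
by a positive function. This gives the optimality of Theorem \ref{thm1} stated in
the introduction.

For Theorem \ref{thm2} we use cusps with a periodic profile. Lott \cite{Lo} used
cusps to produce gaps in the $L^2$-spectrum.

\begin{thm}\label{thmHill}
Let $\mathcal V$ be a smooth real periodic function, and suppose that the spectrum
$E$ of $-d^2/dt^2+\mathcal V$ on $L^2(\R)$ lies in $(0,\infty)$. For each $n\ge2$
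there is a complete manifold $M^n$ with bounded curvature, $\gamma>0$ and
$\sigma_{\rm ess}(2,0)=E$, on which equality holds in \eqref{martin} for $k=0$ and
all $p$.
\end{thm}

\begin{proof}
We recall some Floquet theory \cite{Ea}. The set $E$ is a union of nondegenerate
intervals. The Lyapunov exponent $L$ is continuous on $\C$, vanishes on $E$, and is
positive and harmonic off $E$. For $\lambda\notin E$ the equation
$-\phi''+\mathcal V\phi=\lambda\phi$ has a solution $\phi_\lambda\ne0$ such that
$e^{-L(\lambda)t}|\phi_\lambda|$ and $e^{-L(\lambda)t}|\phi_\lambda'|$ are periodic.
Since $0<\min E$, for $\lambda=0$ it also has a positive solution $\psi$ such that
$e^{L(0)t}\psi$ is periodic.

We first check that $L\le\M_E$. If $\phi$ is a solution and
$z=\sqrt{-\lambda}\neq0$, then $y_\pm=\phi'\pm z\phi$ satisfy
$y_\pm'=\pm zy_\pm+\mathcal V(y_+-y_-)/2z$. Gronwall's inequality gives
$L(\lambda)\le\re\sqrt{-\lambda}+\|\mathcal V\|_\infty|\lambda|^{-1/2}$. Thus
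$L-\M_E$ has upper limit at most $0$ at infinity and at $E$, and the maximum
principle applies.

Let $M$ be the union of a compact piece and the end
$[0,\infty)\times\mathbb T^{n-1}$, with metric
$dt^2+\psi^{4/(n-1)}g_{\mathbb T}$ for a flat torus $\mathbb T^{n-1}$. The curvature
is bounded and the volume is finite. At a point $x$ of height $t$, $v(x)$ is
comparable to $e^{-2L(0)t}$. Also $\vol B_x(R)\le Ce^{-2L(0)(t-R)}$, while
$\vol B_x(t+1)\ge C^{-1}$. Hence $\gamma=2L(0)$.

For functions of $t$ we have
$\Delta(\phi/\psi)=(-\phi''+\mathcal V\phi)/\psi$. The Dirichlet Laplacian of the
end is thus equivalent to the direct sum of the half-line operators
$-d^2/dt^2+\mathcal V+\mu\psi^{-4/(n-1)}$, where $\mu$ runs over the eigenvalues of
the torus. The summand with $\mu=0$ has essential spectrum $E$. The others have
discrete spectra, whose bottoms tend to infinity. By the decomposition principle
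\cite{DL}, $\sigma_{\rm ess}(2,0)=E$, and this is also the set of accumulation
points of $\sigma(2,0)$.

Let $1\le p<2$. Since the volume is finite, $\Dom(\Delta_2)\subset\Dom(\Delta_p)$,
and so $L^2$-eigenvalues belong to $\sigma(p,0)$. Now let $\lambda\notin\R$ with
$L(\lambda)<\gamma\theta$. Put $u_0=\chi\phi_\lambda/\psi$, where $\chi(t)$ is a
smooth cutoff that vanishes for $t\le1$ and equals $1$ for $t\ge2$. The volume
density is $\psi^2$, and
\[
(|\phi_\lambda|+|\phi_\lambda'|)^p\,\psi^{2-p}\le Ce^{p(L(\lambda)-\gamma\theta)t}.
\]
Hence $u_0$ and $\nabla u_0$ are in $L^p$, and cutting off at large $t$ shows that
$u_0\in\Dom(\Delta_p)$. On the other hand $u_0\notin L^2$, because $L(\lambda)>0$.
The function $f=(\Delta-\lambda)u_0$ is smooth and compactly supported. So
$u_0-(\Delta_2-\lambda)^{-1}f$ is a nonzero eigenfunction of $\Delta_p$ with
eigenvalue $\lambda$.

These $\lambda$ are dense in $\{L\le\gamma\theta\}$, since $L$ vanishes on $E$ and
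has no local minimum off $E$. Therefore
$\sigma(p,0)\supset\sigma(2,0)\cup\{L\le\gamma\theta\}$. As $L\le\M_E$, this set
contains the right side of \eqref{martin}.
\end{proof}

\section{Manifolds without a heat kernel bound}\label{S7}

To prove Theorem \ref{thm3} we place long pieces of hyperbolic cusps, of all
curvatures, along a cylinder. A thin shortcut makes the diameter of each piece
small, and yet it hardly affects the approximate eigenfunctions.

\begin{proof}[Proof of Theorem \ref{thm3}]
Our manifolds will be orientable. By the Hodge star it suffices to treat $k=0$ and
$n/2\le k\le n-2$.

\emph{Step 1: the construction.}
Let $S^1$ be a circle of length $1/10$, with coordinate $y$. Let $(\kappa_j)$ be a
sequence of positive rationals in which each of them occurs infinitely often, and
put $\eps_j=1/(10j)$. We give $Z_j=[-\frac1{20},j+\frac1{20}]\times S^1$ a smooth
metric $A(s,y)^2ds^2+f(s)^2dy^2$, where $0<A,f\le1$ and $A=f=1$ near the boundary.
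For $0\le s\le j$ we require that
\[
f=j^{-1}e^{-\kappa_js},\qquad A=A_j(y),\qquad\eps_j=A_j(0)\le A_j\le1,
\]
and that $A_j=1$ outside an arc of length $\eps_j^5$. The area of $Z_j$ is at most
$1$. By moving first to the line $y=0$ and then along it, we see that every point
of $Z_j$ is within distance $1/4$ of the left boundary circle.

Cut the flat cylinder $\R\times S^1$, with axial coordinate $t$, along circles
$t=t_j$, where $t_{j+1}\ge t_j+2$. Insert $Z_j$ at $t_j$, and call the resulting
surface $\Sigma$. Setting $t=t_j$ on $Z_j$ makes $t$ a proper $1$-Lipschitz
function, so $\Sigma$ is complete. Let
\[
M=\Sigma\times\mathbb T^{n-k-2}\times S^k,\qquad
g=g_\Sigma+g_{\mathbb T}+b(t)^2g_{S^k},
\]
where the torus is flat and of diameter at most $1/10$. The sphere is omitted if
$k=0$. To define $b$, choose a decreasing sequence $b_j\le1/100$ such that
$b_j^{-2}$ bounds the absolute value of the Gauss curvature of $Z_j$. This choice
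does not depend on the $t_j$. Taking $t_{j+1}-t_j$ large enough, we find a smooth
function $0<b\le1/100$, equal to $b_j$ near $t_j$, such that $(\log b)'$ and
$(\log b)''$ tend to zero as $|t|\to\infty$.

\emph{Step 2: volume growth.}
Each ball $B_x(1)$ contains the part of $M$ over a $t$-interval of length $1/10$
that is adjacent to $t(x)$ and contains no $t_j$. Hence
$v(x)\ge C^{-1}b(t(x))^k$. The ball $B_x(R)$ lies in $\{|t-t(x)|\le R\}$, which
meets at most $R+1$ of the $Z_j$. Since $(\log b)'\to0$, for each $\eps>0$ and all
$R\ge1$ we get
\[
\vol B_x(R)\le CR\max_{|t-t(x)|\le R}b(t)^k\le C_\eps e^{\eps R}v(x).
\]
Thus $\gamma=0$.

\emph{Step 3: the Weitzenb\"ock tensor.}
For $k=0$ there is nothing to prove, so let $n/2\le k\le n-2$. In an orthonormal
frame adapted to the factors, the curvature operator is diagonal in the basis
$e_i\wedge e_l$, and its eigenvalues are the sectional curvatures $K_{il}$. In this
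situation $\W_k$ is diagonal as well:
\[
\W_k\,e^I=\Big(\sum_{i\in I,\ l\notin I}K_{il}\Big)e^I .
\]
Away from the $Z_j$, each $K_{il}$ is $0$, $-b''/b$ or $(1-b'^2)/b^2$, and these are
bounded below. Over $Z_j$ the metric is a product, and the only term that can be
negative is the Gauss curvature of $Z_j$. It occurs when $I$ contains exactly one
of the two indices of $\Sigma$. In that case the number of indices of $I$ that do
not belong to the sphere lies between $1$ and $n-k-1\le k-1$. So $I$ contains some,
but not all, of the $k$ indices of the sphere, and the sum also contains a term
$b_j^{-2}$. Hence $\W_k\ge0$ over $Z_j$.

\emph{Step 4: approximate eigenforms.}
Fix $1\le p\le2$, a rational $\kappa>0$ and $\xi\in\R$, and put
\[
\zeta=\kappa/p+i\xi,\qquad
\lambda=\zeta(\kappa-\zeta)=\xi^2+\kappa^2\big(\tfrac14-\theta^2\big)-2i\theta\kappa\xi .
\]
Fix a nonzero $\chi\in C_c^\infty(0,1)$. For those $j$ with $\kappa_j=\kappa$, let
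$u_j=\chi(s/j)e^{\zeta s}$ on $Z_j$. Let $\omega_j$ be $u_j$ times the unit volume
form of the sphere factor, or $u_j$ itself if $k=0$. This volume form is parallel
over $Z_j$, so it suffices to estimate $(\Delta-\lambda)u_j$ on $\Sigma$.

With $D=-\partial_s^2+\kappa\partial_s$ we have $\Delta u_j=A_j^{-2}Du_j$, and hence
\[
(\Delta-\lambda)u_j=A_j^{-2}(D-\lambda)u_j+\lambda(A_j^{-2}-1)u_j .
\]
The area element is $A_jf\,ds\,dy$. Since $De^{\zeta s}=\lambda e^{\zeta s}$ and
$|e^{\zeta s}|^pf$ is constant, $\|(D-\lambda)u_j\|\le Cj^{-1}\|u_j\|$ in
$L^p(f\,ds)$. Furthermore
\[
\tfrac1{20}\le\int_{S^1}A_j\,dy\le\tfrac1{10},\qquad
\int_{S^1}|A_j^{-2}-1|^pA_j\,dy\le\eps_j^{5-2p}\le\eps_j .
\]
It follows that $\|(\Delta-\lambda)\omega_j\|_p/\|\omega_j\|_p\to0$, so
$\lambda\in\sigma(p,k)$.

As $\kappa>0$ and $\xi$ range over the reals, these $\lambda$ form a cone. Its
closure is symmetric and has half-angle
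$\arctan\big(\theta/\sqrt{1/4-\theta^2}\big)=\arcsin2\theta$, read as $\pi/2$ when
$p=1$. So the $\lambda$ with rational $\kappa$ are dense in $S_p$. Since the
spectrum is closed, it contains $S_p$.
\end{proof}

\appendix

\section{The Martin function}\label{appM}

Let $u_c(\lambda)=\re\sqrt{c-\lambda}$, with the principal branch. This function is
continuous and subharmonic on $\C$, zero on $[c,\infty)$ and harmonic elsewhere.
For $c\ge0$,
\begin{equation}\label{uc}
0\le u_c(\lambda)-u_0(\lambda)\le c\,|\lambda|^{-1/2}.
\end{equation}
Let $E\subset[0,\infty)$ be closed. Exhaust the connected set $\C\setminus E$ by
smooth relatively compact domains $D_j$, and let $w_j$ be the harmonic function on
$D_j$ with boundary values $u_0$. The $w_j$ increase, and they lie below every
superharmonic majorant of $u_0$ on $\C\setminus E$. By Harnack's theorem their
limit is harmonic or identically $+\infty$. This limit is $\M_E$; see
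\cite[Section 4.5]{Ra}, and \cite{EL} for the relation to Martin's theory.

\begin{lem}\label{lemM}
\emph{(a)} If $E=[c,\infty)$ with $c\ge0$, then $\M_E=u_c$. If
$E\subsetneq[c,\infty)$, then $\M_E>u_c$ on all of $\C\setminus E$.

\emph{(b)} If $E$ is the set of accumulation points of a closed set
$S\subset[0,\infty)$, then $\M_S=\M_E$ on $\C\setminus S$.

\emph{(c)} If $E\cap(b_1^2,b_2^2)=\emptyset$ with $0\le b_1<b_2$, then
$\M_E(\zeta^2)\ge(b_2-b_1)/2$ whenever $\re\zeta=(b_1+b_2)/2$.
\end{lem}

\begin{proof}
In proving lower bounds we may assume that the Martin function is finite.

(a) The function $u_c-\M_E$ has upper limit at most $0$ on $[c,\infty)$, and also
at infinity by \eqref{uc}. So $u_c\le\M_E$ by the maximum principle. If
$E=[c,\infty)$, then $u_c$ is itself a harmonic majorant of $u_0$, and equality
holds. Otherwise, if the subharmonic function $u_c-\M_E$ vanished at one point of
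$\C\setminus E$, it would vanish identically. Then $u_c$ would be a nonnegative
harmonic function there with an interior zero, which is impossible.

(b) Clearly $\M_S\le\M_E$. Being nonnegative, $\M_S$ extends superharmonically
across the isolated points of $S$. The extension majorizes $u_0$ on
$\C\setminus E$, and hence it majorizes $\M_E$.

(c) Let $\zeta_0=(b_1+b_2)/2$, $b=(b_2-b_1)/2$ and
$w(\zeta)=u_{b^2}((\zeta-\zeta_0)^2)$. On $G=(\C\setminus\R)\cup(b_1,b_2)$ both $w$
and $\M_E(\zeta^2)$ are harmonic, and $\M_E(\zeta^2)\ge|\im\zeta|$. The function
$w$ vanishes on $\partial G$, and $w-|\im\zeta|\to0$ at infinity by \eqref{uc}.
Hence $w\le\M_E(\zeta^2)$ on $G$. On the line $\re\zeta=\zeta_0$ we have
$w=\sqrt{b^2+(\im\zeta)^2}\ge b$.
\end{proof}

\section{Elementary facts about parabolic regions}

For $\nu>0$ we have $\Pi(c,\nu)=\{x+iy\mid x\ge c-\nu^2+y^2/4\nu^2\}$, while
$\Pi(c,0)=[c,\infty)$. In both cases
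\begin{equation}\label{half}
\lambda\notin\Pi(c,\nu)\iff\re\big((1+is)\lambda\big)<c-(1+s^2)\nu^2
\ \text{ for some }s\in\R .
\end{equation}
With $m(\kappa)=\max\{c,\kappa^2/4-K\}$, we define
\[
F(\gamma',\tau)=\min_{0\le\kappa\le\gamma'}\big[m(\kappa)-\tau\theta^2\kappa^2\big].
\]
This is a continuous function of $\gamma'$, $\tau$ and $c$.

\begin{lem}\label{lemR}
\emph{(a)} A point $\lambda$ lies outside $\mathcal R_p$ if and only if
$\re((1+is)\lambda)<F(\gamma,1+s^2)$ for some $s\ne0$. In particular
$\mathcal R_p$ is closed and convex, and its complement is connected.

\emph{(b)} Let $\gamma'>0$, $\tau>1$ and $0<\theta\le\frac12$. There is
$r\in[0,\theta]$ with $r<\frac12$ such that
\[
m(\kappa)-\tau\big(\gamma'(\theta-r)+r\kappa\big)^2\ge F(\gamma',\tau)
\qquad\text{for all }\kappa\ge0 .
\]
\end{lem}

\begin{proof}
(a) For $t\in[0,\gamma^2]$ and $s\in\R$, let
\[
\Psi(t,s)=m(\sqrt t)-(1+s^2)\theta^2t-\re\big((1+is)\lambda\big).
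\]
This function is continuous, convex in $t$ and concave in $s$. By \eqref{half},
$\lambda\notin\mathcal R_p$ if and only if $\sup_s\Psi(t,s)>0$ for every $t$. This
supremum is lower semicontinuous in $t$, so it attains its minimum. By the minimax
theorem \cite{Si}, the condition is therefore equivalent to $\min_t\Psi(t,s)>0$ for
some $s$. By continuity we can take $s\ne0$. The complement of $\mathcal R_p$ is
thus a union of open half-planes, each of which contains all sufficiently negative
real numbers.

(b) If $c\ge\gamma'^2/4-K$, take $r=0$. The left side is then at least
$c-\tau\theta^2\gamma'^2=m(\gamma')-\tau\theta^2\gamma'^2\ge F(\gamma',\tau)$.

Now let $c<\gamma'^2/4-K$. If $4\tau\theta^2\le1$, take $r=\theta$, which is less
than $\frac12$ because $\tau>1$. The left side is $m(\kappa)-\tau\theta^2\kappa^2$.
It is nondecreasing for $\kappa\ge\gamma'$, so its infimum is $F(\gamma',\tau)$.

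If $4\tau\theta^2>1$, take $r=1/(4\tau\theta)<\theta$, and write
$\kappa=\gamma'+x$. Since $2\tau\theta r=\frac12$, the left side is at least
\[
\frac{(\gamma'+x)^2}4-K-\tau(\gamma'\theta+rx)^2
=m(\gamma')-\tau\theta^2\gamma'^2+\Big(\frac14-\tau r^2\Big)x^2 .
\]
Finally $\tau r^2=r/(4\theta)<\frac14$, so this is at least $F(\gamma',\tau)$.
\end{proof}

\end{document}
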